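# Finding most likely inputs and outputs of the binary deletion channel is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given one trace of a binary deletion channel, which word was most likely sent? Given the word, which trace is most likely received? We prove that both questions are NP-hard for every fixed rational deletion probability in $(0,1)$. Maximum-likelihood trace reconstruction is therefore NP-hard from a single trace, whether or not the length of the input is known. The most probable trace of a word of length $n$ is hard even to approximate within $2^{n^{1-\epsilon}}$, while a factor $2^{O(n\log\log n/\log n)}$ is attainable in polynomial time. The same inapproximability follows for the most frequent subsequence of a binary word, and for decoding in connectionist temporal classification with two labels. The reductions store signs in runs whose two best lengths tie exactly. Rare erasures of whole runs slide a template along these signs, and the shifts that can match simultaneously form a clique.

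## 1 Introduction

The deletion channel removes each letter of a binary word $x$ independently with probability $\delta$. The surviving letters form the *trace*. Put $q=1-\delta$, and let $\binom xy$ count the occurrences of $y$ as a subsequence of $x$. The trace equals $y$ with probability

$$P(y\mid x)=\binom xy\,q^{|y|}\delta^{|x|-|y|}.\tag{1}$$

A standard recurrence evaluates (1) in $O(|x||y|)$ arithmetic operations [10]. We ask how hard it is to maximize (1) over either word. It is natural to optimize each run of equal letters separately, but this can lose an exponential factor (Proposition 1).

Finding a most probable trace of $x$ is NP-hard, even within the factor $2^{|x|^{1-\epsilon}}$ (Theorem 5). At $\delta=1/2$, such a trace is a most frequent subsequence. The channel is also a special case of connectionist temporal classification (CTC), a standard output model in speech and handwriting recognition. Hence CTC decoding is equally hard with two labels (Corollary 8). The exponent $1-\epsilon$ cannot be raised to $1$ unless P = NP (Proposition 13).

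Is the reverse direction easier? Maximizing (1) over $x$ is maximum-likelihood decoding of the uncoded channel. It too is NP-hard (Theorem 9). When the length of $x$ is prescribed, the problem does not depend on $\delta$: it asks for a word of that length containing $y$ as often as possible. This version is NP-hard as well.

The method comes from de Castro's proof that most likely Delaunay triangulations are hard to find [1]. That proof fixes the noise law and builds *decision cells*, each with two tied outcomes. It keeps the dominant probability exactly equal among the relevant sign patterns, so that a much smaller term chooses the mode, and it makes that term a graph objective. Our cells are runs, and changing a run length by one plays the role of a small field. A word has no room for the planar couplings of [1]. We couple distant cells through the uncertainty about which input run produced which output run. Repetition then amplifies the gap, as in [1, 14].

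Srinivasavaradhan, Du, Diggavi and Fragouli describe maximum-likelihood estimation for the deletion channel as open and give an equivalent continuous problem for one trace [13]. Cheng, Grigorescu, Li, Sudan and Zhu show that this estimator has nearly optimal sample complexity in trace reconstruction [3]. With prescribed length and unboundedly many traces, its hardness follows from that of the shortest common supersequence [12], a problem that is polynomial for any fixed number of words. Fang studies the largest number of occurrences of a subsequence [6]. Graves, Fernández, Gomez and Schmidhuber introduced CTC and noted that they knew no tractable general decoder [7]. To our knowledge, no hardness result was known for a fixed number of traces, for most frequent subsequences or for CTC. Most probable strings are known to be hard when the input supplies an arbitrary automaton or autoregressive model [2, 9, 11]. In particular, Lyngsø and Pedersen let one string collect a path for each vertex of a clique [9]. We obtain that effect from one fixed channel, using the encoding of cliques by differences of Codenotti, Gerace and Vigna [4].

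## 2 How misleading can the runs be?

Fix a rational $\delta\in(0,1)$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $\delta$. Exactly $k$ of $a$ letters survive with probability

$$b(a,k)=\binom ak q^k\delta^{a-k}.$$

### 2.1 Alignments and surplus runs

We group input runs by the output run they produce, as in [5]. A run is *erased* if none of its letters survives. Let $x$ have run lengths $a_1,\dots,a_r$, and let a nonempty trace have run lengths $k_1,\dots,k_m$. The *alignment* is the sequence $u_1<\dots<u_m$, where input run $u_i$ holds the first letter of output run $i$.

An alignment cuts $x$ into pieces. The *initial piece* consists of the erased runs before $u_1$. The *final piece* consists of the runs from $u_m$ on. For $i<m$, the *step at time $i$* consists of the runs $u_i,\dots,u_{i+1}-1$. Their number is odd, say $2j+1$, and $j$ is the *order* of the step. A step of positive order is a *slip*. A slip of order $j$ erases $j$ runs of the opposite symbol.

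A step of order $j$ that starts at run $u$ and outputs $k\ge1$ letters has probability

$$q^k\delta^{a_u+\dots+a_{u+2j}-k}\left[\binom Sk-\binom{S-a_u}k\right],\qquad S=a_u+a_{u+2}+\dots+a_{u+2j}.\tag{2}$$

For $j=0$ this is $b(a_u,k)$. The pieces use disjoint letters. Thus $P(y\mid x)$ is the sum, over alignments, of the products of the probabilities of their pieces.

**Proposition 1.** *Put $\gamma=\max_a b(a,1)$. Then $\gamma<1/(1+\delta)$. If $x$ has $r$ runs and $y$ has $m$ runs, $A$ of them of length one, then $P(y\mid x)\le\binom rm\gamma^A$. The alternating word of length $A$ has probability at least $c(1+\delta)^{-A}/A$ under some input.*

*Proof.* We have $b(1,1)=q<1/(1+\delta)$. For $a\ge2$, maximizing over $q$ gives $b(a,1)\le(1-1/a)^{a-1}\le1/2$. There are at most $\binom rm$ alignments, and each piece that outputs one letter has probability at most $\gamma$.

For the last claim, use the alternating input of length $A+2J$, and delete an even number of letters before each survivor. These patterns have total probability

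$$(1+\delta)^{-A}\binom{A+J-1}{J}\delta^{2J}(1-\delta^2)^A.$$

Apart from its first factor, this is a negative binomial law in $J$ with mean $O(A)$. By Markov's inequality, one of its values has probability at least $c/A$. ∎

Every input with the same number of runs as an alternating trace is therefore exponentially worse than the optimum.

### 2.2 Tied runs and rare slips

Let $L$ be large, with $\ell=qL$ an integer. Put $\beta=b(L,\ell)=\Theta(L^{-1/2})$.

**Lemma 2.** *There is $c_0>0$ such that the following hold with $\rho=1-c_0/L$.*

1. *For $a=L-2,\ L-1,\ L$, the maximizers of $k\mapsto b(a,k)$ are $\{\ell-1\}$, $\{\ell-1,\ell\}$, $\{\ell\}$, respectively.*
2. *For $k=\ell+O(1)$, the maximizers of $a\mapsto b(a,k)$ are $L+O(1)$. They are $L-1$ and $L$ when $k=\ell$, and they exceed $L$ when $k=\ell+1$.*
3. *In both cases, every other argument gives at most $\rho$ times the maximum. Also $b(L-1,\ell+1)\le\rho\,b(L,\ell+1)$ and $b(L,\ell-1)\le\rho\,b(L-1,\ell-1)$.*
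4. *If $a=L+O(1)$ and $k=\ell+O(1)$, then $b(a,k)=\beta(1+O(1/L))$.*

*Proof.* Consecutive values satisfy

$$\frac{b(a,k+1)}{b(a,k)}=1+\frac{(a+1)q-(k+1)}{(k+1)\delta},\qquad \frac{b(a+1,k)}{b(a,k)}=1+\frac{k-(a+1)q}{a+1-k}.$$

The signs of the numerators give unimodality and locate the maximizers. Near $(L,\ell)$, the numerators are $O(1)$ and the denominators are $\Theta(L)$. Since $q$ is rational, a nonzero numerator has magnitude at least a positive constant. ∎

**Lemma 3.** *Put $\sigma_0=\delta^{2L}\binom{2L}\ell/\binom L\ell$. Then $2^\ell\delta^{2L}\le\sigma_0\le\delta^L/\beta$. Suppose a slip has input runs of lengths $L+O(1)$ and outputs $k=\ell+O(1)$ letters. Its probability is $\Theta(\beta\sigma_0)$ if its order is one, and at most $\beta(C\sigma_0)^j$ if its order is $j$.*

*Proof.* The bounds on $\sigma_0$ follow from $(2L-i)/(L-i)\ge2$ and $\beta\sigma_0=\delta^Lb(2L,\ell)$. For order one, the second binomial in (2) is exponentially smaller than the first, and bounded changes of the arguments cost constant factors. For order $j$, replacing every run length by $L$ costs at most $C^j$. Log-concavity in the upper argument then gives

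$$\binom{(j+1)L}k\le\binom Lk\left[\binom{2L}k\Big/\binom Lk\right]^j.\qquad∎$$

## 3 Encoding a clique in the shifts of one template

Let $G$ have $v$ vertices and clique number $\omega$. By the theorem of Håstad and Zuckerman [8, 15], it is NP-hard to distinguish $\omega\ge v^{2/3}$ from $\omega\le v^{1/3}$. We may assume that $v$ exceeds any given constant.

Give vertex $i$ the label $p_i=i+4v^2i^2+16v^4i^3$, and put $M=p_v+1$. A sum of three labels determines the first three power sums of their indices, and hence the multiset of indices. Let $D=\{|p_i-p_j|:ij\in E(G)\}$. Choose $L=\Theta(\log M)$, with $\ell=qL$ an integer, so that

$$\delta^\ell,\ \ 2^{-\ell},\ \ \rho^{L^2/2}\ \le\ M^{-100}.\tag{3}$$

For each $d\in\{1,\dots,M-1\}\setminus D$, take $L^2$ copies of the sequence of length $4M$ with $+1$ at position $1$, $-1$ at position $1+2d$, and zeros elsewhere. Concatenate all these copies into the *template* $\tau_1,\dots,\tau_Z$. Its length $Z\le4M^2L^2$ is even, and $\tau_Z=0$. It has at most $2ML^2$ nonzero entries, called *marks*.

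Let $s$ be a sequence with entries in $\{-1,0,1\}$, extended by zeros to all integers. For a shift $t$, define

$$\mu_s(t)=\#\{i:\tau_i\ne0,\ s_{t+i}\ne\tau_i\},\qquad \varphi_s(t)=\rho^{\mu_s(t)}.$$

Call $t$ *good* if $\mu_s(t)<L^2/2$. Let $\omega(s)$ be the largest number of good shifts in a window $t,t+2,\dots,t+2(M-1)$.

**Lemma 4.**

1. *Every $s$ has $\omega(s)\le\omega$.*
2. *Let $Q$ be the set of labels of a maximum clique. For every $t$, one can assign signs $\pm1$ to $s_{t+1},\dots,s_{t+Z}$ so that $\mu_s(t+2p)=0$ for all $p\in Q$.*
3. *Let $J$ be an integer random variable with a unimodal law whose probabilities are all $O(1/M)$. Then $\mathbb E\,\varphi_s(t\pm2J)\le C(\omega(s)+1)/M$ for every $t$ and either sign.*

*Proof.* *Good shifts give a clique.* Suppose $0<d<M$ and $d\notin D$. In each of the $L^2$ copies for $d$, the shifts $t$ and $t+2d$ demand opposite signs at one position. They cannot both be good. After translation and halving, the good shifts in a window therefore form a set $I\ni0$ whose positive differences all lie in $D$.

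Write each nonzero element of $I$ as $p_i-p_j$ with $ij$ an edge. For two distinct elements $p_i-p_j$ and $p_k-p_l$, their difference is $p_g-p_h$ for an edge $gh$. Thus $\{i,l,h\}=\{j,k,g\}$ as multisets. If $i\ne k$, then $i=g$, $l=j$ and $h=k$, so $ik$ is an edge. If $i=k$, then $l=g$ and $h=j$, so $lj$ is an edge.

Any two of the ordered pairs thus agree in one coordinate. This forces all of them to agree in the same coordinate. The common vertex and the other coordinates form a clique of size $|I|$.

*A clique gives good shifts.* A shift by $2p<2M$ keeps each mark inside its own copy. Opposite marks can meet only if two labels in $Q$ differ by some $d\notin D$, which does not happen. All demands are therefore consistent, and the remaining signs are arbitrary.

*Averaging.* By (3), the sum of $\varphi_s$ over a window is at most $\omega(s)+1$. Split the values of $J$ into intervals of length $M$. Set aside an interval containing a mode and its two neighbours. In any other interval, the largest probability is at most the average over the next interval towards the mode. The largest probabilities of all intervals therefore sum to $O(1/M)$. ∎

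## 4 The most probable trace

We place the template in the input and let the trace choose the signs. A long stretch of tied runs before the template contains about $M^2$ slips. Their number fluctuates by about $M$, so the trace collects probability from a whole window of shifts.

**Theorem 5.** *Fix a rational $0<\delta<1$ and $0<\epsilon<1$. Given a binary word $x$ of length $n$, it is NP-hard to find a trace of probability at least $2^{-n^{1-\epsilon}}$ times the maximum. The reduction makes one solver call. Deciding whether the maximum reaches a given rational threshold is NP-complete.*

### 4.1 One block and its two probability bounds

All input runs in this section have length $L-2$, $L-1$ or $L$. Those of length $L-1$ are *neutral*. For input run $u$, put $\beta_u=\max_kb(a_u,k)$. Then $\beta_u\ge\beta/2$, and $\beta_u=\beta$ for a neutral run. The *weight* of a piece is its probability divided by the product of $\beta_u$ over its runs.

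Put $\eta=8\delta^{L-2}/\beta^3$. A slip of order $j$ has weight at most $\eta^j$, whatever its output length. Among slips over three neutral runs with output length $\ell-1$ or $\ell$, let $\sigma$ be the larger weight, attained at output length $k_*$. Lemma 3 gives $\sigma=\Theta(\sigma_0/\beta^2)$, so

$$c\,\delta^{2L}\le\sigma\le\eta=O(M^{-99}),\qquad \eta^2/\sigma=O(L^22^{-\ell})=O(M^{-99}).\tag{4}$$

Choose an even $N$ such that $\lambda=N\sigma$ lies in $[M^2,M^2+1]$. By (4), $M^{100}\le N\le M^{O(1)}$. The *block* $w$ starts with the symbol $0$ and has $r=N+Z$ runs. The first $N$ are neutral. The last $Z$, called the *zone*, have lengths $L-1+\tau_i$. Since $r$ is even, concatenating blocks merges no runs. Put

$$W=e^\lambda\prod_{u=1}^r\beta_u.$$

**Lemma 6.** *For every word $y$, the trace of $w$ is a prefix of $y$ with probability at most $C\sqrt L\,\omega W/M$.*

*Proof.* Let $k_1,k_2,\dots$ be the run lengths of $y$. Put $s_i=1$ if $k_i=\ell$, $s_i=-1$ if $k_i=\ell-1$, and $s_i=0$ otherwise. The empty trace has weight at most $\eta^r$, which is negligible. For a nonempty prefix, the step at time $i$ outputs exactly $k_i$ letters.

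*Exceptional pieces.* An initial piece of $g$ runs has weight at most $\eta^g$. A final piece of $g$ runs, summed over its output lengths, has weight at most $(2/\beta)\eta^{\lfloor g/2\rfloor}$. We set the factor $2/\beta$ aside.

Call a piece *exceptional* if it is a nonempty initial piece, a final piece of at least two runs, a slip of order at least two, or a slip that meets the zone. By (4), the sum of the weight bounds over all possible exceptional pieces is $O(Z\eta+r\eta^2)\le M^{-2}$. The other slips are *ordinary*.

An alignment is determined by three sets: its exceptional pieces $E$, the times $S$ of its ordinary slips with $s_i=0$, and the times $S'\subseteq\{1,\dots,N\}$ of its other ordinary slips.

*Output runs outside the tie.* A slip at a time in $S$ may weigh more than $\sigma$. However, a step of order zero at a time with $s_i=0$ has weight at most $\rho$, by Lemma 2. Put $\psi(\emptyset)=1$, and otherwise

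$$\psi(S)=\eta^{|S|}\rho^{\#\{1\le i<\max S\,:\ s_i=0,\ i\notin S\}}.$$

Grouping the sets $S$ by their largest element gives

$$\sum_S\psi(S)\le1+\eta\sum_{j\ge0}(\rho+\eta)^j\le2.$$

A time counted in the exponent of $\rho$ may belong to an exceptional slip. Doubling the bound for each exceptional piece covers this, since $\rho\ge1/2$. The weight of an alignment is then at most $\psi(S)\sigma^{|S'|}$ times the product of the doubled bounds over $E$.

*Summation.* There are at most $N^j/j!$ sets $S'$ of size $j$. Alignments with $E\ne\emptyset$ thus contribute at most $2e^\lambda(e^{2/M^2}-1)$.

If $E=\emptyset$, zone run $i$ produces output run $t+i$, where $t=N-2|S|-2|S'|$. These times come after all times in $S$, and the final piece carries no mark. By Lemma 2, the zone contributes a further factor of at most $\varphi_s(t)$. For $J$ Poisson with mean $\lambda$, these alignments contribute at most

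$$\sum_S\psi(S)\,e^\lambda\,\mathbb E\,\varphi_s(N-2|S|-2J)\le Ce^\lambda\omega/M,$$

by Lemma 4. Restoring $2/\beta=O(\sqrt L)$ and $\prod_u\beta_u$ proves the bound. ∎

**Lemma 7.** *For every $R\ge1$, some word $y$ has $P(y\mid w^R)\ge\omega^{R-1}(cW/M)^R$.*

*Proof.* Take $Q$ from Lemma 4 and put $B=r-2M^2$. Set $d_0=0$ and fix $d_R\in Q$. Let $y$ start with $0$ and have $RB+2d_R$ runs. For $1\le j\le R$, write the signs of Lemma 4(2) on runs $jB-Z+1,\dots,jB$, using length $\ell$ for $+1$ and $\ell-1$ for $-1$. All other runs have length $k_*$.

Choose any $d_1,\dots,d_{R-1}\in Q$. Let block $j$ produce the output runs $(j-1)B+2d_{j-1}+1,\dots,jB+2d_j$, using $J=M^2-d_j+d_{j-1}$ slips of order one. Place these slips at any of the $N-2M^2-2M$ times in $((j-1)B+2M,\ jB-Z]$.

Each slip has weight $\sigma$. All marks match, so every other piece has weight one. Since $N\ge M^{100}$ and $|J-\lambda|\le M+1$, block $j$ contributes

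$$\binom{N-2M^2-2M}{J}\sigma^J\ge\frac{\lambda^J}{2\,J!}\ge\frac{c\,e^\lambda}{M},$$

by Stirling's formula. The $\omega^{R-1}$ choices give distinct alignments. ∎

### 4.2 Amplifying the gap and decoding in other models

*Proof of Theorem 5.* Take $R=|w|^{\lceil1/\epsilon\rceil}$ and $x=w^R$, so that $n^{1-\epsilon}\le R$. For the trace to equal $y$, each block must output a prefix of what the earlier blocks leave of $y$. The blocks are independent. Lemmas 6 and 7 therefore give

$$v^{-1}\,(c\,\omega W/M)^R\le\max_yP(y\mid x)\le(C\sqrt L\,\omega W/M)^R.$$

Compute a rational $\theta$ within a factor two of $v^{1/2}W/M$. Recall that $L=O(\log v)$ and $R\ge v$. The maximum is at least $(2\theta)^R$ when $\omega\ge v^{2/3}$, and it is below $\theta^R$ when $\omega\le v^{1/3}$.

A qualifying trace thus has probability at least $\theta^R$ exactly in the first case. We test this by evaluating (1). The same evaluation puts the threshold problem in NP. ∎

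In CTC, each of $T$ frames independently emits a label or a blank, with given rational probabilities. Consecutive equal labels are merged, and blanks are then removed. Decoding asks for a most probable resulting word [7].

**Corollary 8.** *Fix $0<\epsilon<1$. It is NP-hard to approximate a most frequent subsequence of a binary word of length $n$ within $2^{n^{1-\epsilon}}$. It is NP-hard to approximate CTC decoding within $2^{T^{1-\epsilon}}$, even with two labels and all emission probabilities positive.*

*Proof.* At $\delta=1/2$, equation (1) reads $P(y\mid x)=2^{-n}\binom xy$. For CTC, let frame $2i-1$ emit $x_i$ or a blank with equal probability, and let frame $2i$ emit a blank. The result has law $P(\cdot\mid x)$. Mixing each frame with the uniform law at weight $2^{-3n}$ changes every probability by at most $2n2^{-3n}$, while the maximum is at least $2^{-n}$. Apply Theorem 5 with $\epsilon/2$. ∎

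With one label there are only $T+1$ candidate words, so two labels are necessary for hardness.

## 5 The most likely input for a single trace

**Theorem 9.** *Fix a rational $0<\delta<1$. Given a binary word $y$, finding a binary word $x$ that maximizes $P(y\mid x)$ is NP-hard. The reduction makes one solver call and works for every maximizer. Given also $n$ in unary, maximizing $\binom xy$ over $x\in\{0,1\}^n$ is NP-hard under polynomial-time Turing reductions.*

Repeating $y$ gives the same conclusions for any fixed number of traces.

We cannot simply exchange the two words in Section 4. An output run of length $\ell+1$ prefers an input length outside the tie $\{L-1,L\}$, so an input gains by serving a single shift. We therefore let one alignment dominate. It fixes the input up to exact ties, and the far less probable shifted alignments decide among these ties. A periodic filter makes those alignments use many slips, and an alternating tail supplies the surplus runs that the slips consume.

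### 5.1 The trace and its dominant alignment

Keep $M$, $L$ and the template. In this section, put

$$K=M^3,\qquad K'=h_0K,\qquad N=M^{20},\qquad A=C_1KL.$$

The integer constants $C_1$ and $h_0$ are fixed below, in that order. The run lengths $k_1,k_2,\dots$ of $y$ form five consecutive parts.

| Part | Runs |
|---|---|
| First plateau | $MN$ runs of length $\ell$ |
| Zone | $Z$ runs of lengths $\ell+\tau_i$ |
| Second plateau | $N$ runs of length $\ell$ |
| Filter | $K'+1$ segments, each of $KL^3$ periods |
| Tail | $L$ runs of length $\ell$, then $A$ runs of length $1$ |

A period consists of $2K-1$ runs of length $\ell$ and one of length $\ell+1$. The second plateau ends at run $m_0=MN+Z+N$. Let the filter end at run $m$. Then $m-m_0=O(M^9L^3)$ and $m\le2M^{21}$.

Write $y^{(i)}$ for the suffix that starts with run $i$, and put

$$\gamma_i=\max_ab(a,k_i),\qquad V_i=\max_xP(y^{(i)}\mid x),\qquad \Pi=\gamma_1\cdots\gamma_m,\qquad \xi=2\delta^{\ell-1}.$$

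Since $P(y\mid x)\le b(|x|,|y|)$ and $P(y\mid y)=q^{|y|}$, maximizers exist and have length $O(|y|)$. Call an input length $a$ *modal for $k_i$* if $b(a,k_i)=\gamma_i$. Prepending a run of modal length gives

$$V_i\ge\gamma_iV_{i+1}.\tag{5}$$

From now on, $x$ is any maximizer for $y$. It starts with the same symbol as $y$, since otherwise removing its first run would improve it. Let $x'$ be the suffix of $x$ that starts with run $m+1$.

**Lemma 10.** *For $i\le m+1$, the length $a_i$ of run $i$ of $x$ is modal for $k_i$. Moreover, $V_1\le2\Pi$ and $P(y^{(m+1)}\mid x')\ge V_{m+1}/2$.*

*Proof.* Let $\widetilde V_i$ be the supremum, over nonempty inputs, of the probability of the trace $y^{(i)}$ conditional on the first run not being erased. Clearly $\widetilde V_i\le V_i/q$.

*The cost of a wrong first run.* Let $i\le m+L$, and take an input whose first run has a length $a$ that is not modal for $k_i$. Condition on that run not being erased. To produce $y^{(i)}$, some run of even index must not be erased. Let $U$ be the first such index. Then $U=2$ with probability at least $q$.

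Given $U$, the earlier odd runs must leave exactly $k_i$ letters. Independently, the runs from $U$ on must produce $y^{(i+1)}$, which has probability at most $\widetilde V_{i+1}$.

If $a<k_i$, we need $U>2$. Conditioning on the first survivor bounds the probability of the correct count by $\max_{a'}b(a',k_i-1)=(1+O(1/L))\gamma_i$. The conditional probability of $y^{(i)}$ is then at most $\sqrt\delta\,\gamma_i\widetilde V_{i+1}$.

If $a\ge k_i$, conditioning on the first run costs a factor of at most $1+\xi$. The correct count has probability at most $\rho\gamma_i$ when $U=2$, and at most $\gamma_i$ otherwise. In both cases the conditional probability of $y^{(i)}$ is at most

$$(1-c/L)\,\gamma_i\widetilde V_{i+1}.\tag{6}$$

*Removing the conditioning.* Separate all inputs according to whether $a\ge k_i$. With (5), this gives

$$\widetilde V_i/V_i\le\max\{1+\xi,\ \sqrt\delta\,\widetilde V_{i+1}/V_{i+1}\}\qquad(i\le m+L).$$

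The ratio is at most $1/q$ at $i=m+L+1$. Hence $\widetilde V_i\le(1+\xi)V_i$ for all $i\le m+2$.

*The first erased run.* Suppose that $i\le m+1$ is the first erased run of $x$. Condition on the first later run of the same symbol that is not erased. The first $i-1$ output runs have the correct lengths with probability at most $\gamma_1\cdots\gamma_{i-1}$. The rest of the trace is correct with probability at most $\widetilde V_i$. By (5), this case contributes at most

$$\delta^{a_i}(1+\xi)V_1\tag{7}$$

to $P(y\mid x)$. A modal run has $\delta^{a_i}\le\xi$.

If $j\le m+1$ were the first run that is not modal, then (5), (6) and (7) would give

$$P(y\mid x)\le(1+\xi)V_1\left[m\xi+\delta^{a_j}+(1-\delta^{a_j})(1-c/L)\right]<V_1.$$

The last step uses $1-\delta^{a_j}\ge q$ and $m\xi=o(1/L)$. This contradicts optimality.

Finally, summing (7) over $i\le m+1$ gives $V_1\le V_1/2+\Pi\,P(y^{(m+1)}\mid x')$. Both remaining claims follow, since $V_1\ge\Pi V_{m+1}$. ∎

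We use the names plateau, zone and filter also for the runs of $x$ with the same indices. Every plateau run of $x$ is a decision cell, of length $L-1$ or $L$. Put $s_u=1$ if $a_u=L$, $s_u=-1$ if $a_u=L-1$, and $s_u=0$ otherwise.

Let $Y(u,i)$ be the probability that the runs of $x$ from $u$ on produce $y^{(i)}$ and that run $u$ is not erased. The next lemma shows that $x'$ has room for one period of the filter.

**Lemma 11.** *For a sufficiently large constant $C_1$, we have $Y(m+1,\,m+1-2K)\ge e^{-O(KL)}$. Neither constant depends on $h_0$.*

*Proof.* Let $x'$ have $r$ runs. Proposition 1, inequality (5) and Lemma 10 give

$$\frac{c\,\beta^L}{A}(1+\delta)^{-A}\le P(y^{(m+1)}\mid x')\le\binom r{A+L}\gamma^A.$$

Since $\gamma(1+\delta)<1$, the binomial coefficient is at least $e^{cA}$. Hence $r\ge(1+c')A$, with $c'>0$ independent of $C_1$. The left inequality and the bound $P(y^{(m+1)}\mid x')\le b(|x'|,|y^{(m+1)}|)$ also give $|x'|=O(A)$.

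Embed $y^{(m+1-2K)}$ in $x'$ greedily, starting in the first run and using at most one letter from each run. This needs at most $A+2(2K+L)(\ell+1)$ runs, which is at most $r$ for large $C_1$. That one survival pattern has probability at least $\min(q,\delta)^{|x'|}$. ∎

### 5.2 Why the shifted alignments select a large clique

The *offset* of an alignment at time $i$ is $o_i=(u_i-i)/2$. It is a nondecreasing integer, and a slip of order $j$ raises it by $j$. We count a nonempty initial piece as a slip of order $o_1$ at time $0$. An alignment is *shifted* if $o_{m_0+1}>0$.

The unshifted alignments have total probability

$$\gamma_1\cdots\gamma_{m_0}\,Y(m_0+1,m_0+1).\tag{8}$$

This value is exactly the same for all choices of the plateau lengths in $\{L-1,L\}$.

The *weight* of the step at time $i\ge1$ now means its probability divided by $\gamma_i$. At time $0$ it means the probability itself. Steps of order zero have weight at most one.

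Let $\sigma=\Theta(\sigma_0)$ be the weight of a slip over three runs of length $L-1$ that outputs $\ell$ letters. By (2), adding a letter to the middle run multiplies this weight by $\delta$. Adding one to an outer run multiplies it by $2\delta/(1+\delta)+o(1)<1$. Thus $\sigma$ is the largest such weight over three plateau runs. By Lemma 3, every slip of order $j$ within the first $m$ runs of $x$ has weight at most $(C\sigma)^j$.

For $1\le h<h_0$, define

$$\Phi_h=\frac{((M+1)N\sigma)^{hK}}{(hK)!},\qquad B_h=\gamma_1\cdots\gamma_{m_0}\,Y(m_0+1+2hK,\,m_0+1).$$

The filter has period $2K$, so steps of order zero at offset $hK$ have weight one inside it. Consequently,

$$\gamma_1\cdots\gamma_{i-1}\,Y(i+2hK,\,i)\le B_h\qquad(m_0<i\le m+1-2hK).\tag{9}$$

At a large offset, the zone of each word faces a plateau of the other. The best possible contribution of the marks is then

$$\kappa=\prod_{i:\,\tau_i\ne0}\frac{b(a_{MN+i},\ell)}{\beta}\cdot\frac{\max_{a\in\{L-1,L\}}b(a,\ell+\tau_i)}{\gamma_{MN+i}}.$$

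Each fraction is $1-O(1/L)$, so $\kappa\ge e^{-O(ML)}$. Put $X=\kappa\max_h\Phi_hB_h$. Lemma 11, inequality (9) and $\Phi_1\ge\sigma^K$ give

$$X\ge\Pi\,e^{-C_2KL},\tag{10}$$

with $C_2$ independent of $h_0$.

**Lemma 12.** *For a sufficiently large constant $h_0$, the shifted alignments of $x$ have total probability at most $C(\omega(s)+1)X/M$.*

*Proof.* Let $i_1<\dots<i_{K'+1}$ be the first indices of the filter segments. Thus $i_1=m_0+1$ and $i_{K'+1}\le m+1-2K'$.

*Step 1: Large offsets.* If $o_{i_{K'+1}}\ge K'$, at least $K'$ of the first $m$ runs are erased. Conditional on erasing any given runs, the trace equals $y$ with probability at most $V_1$. By a union bound and (3), these alignments contribute at most

$$(m\xi)^{K'}V_1\le2\Pi\,\delta^{\ell h_0K/2}.$$

By (10), this is at most $X/M$ for large $h_0$. In all remaining alignments, the offsets $o_{i_1},\dots,o_{i_{K'+1}}$ lie in $[1,K')$. The steps before time $i_{K'+1}$ then stay within the first $m$ runs of $x$.

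*Step 2: The filter.* Suppose that none of these offsets is a multiple of $K$. Two consecutive ones are equal, so some segment is crossed without a slip. Each of its $KL^3$ output runs of length $\ell+1$ faces an input run of length $L-1$ or $L$, at weight at most $\rho$.

Sum over the orders of all steps before time $i=i_{K'+1}$, and use $\gamma_1\cdots\gamma_{i-1}V_i\le V_1$ for the rest of the trace. The total is at most

$$\rho^{KL^3}(1-C\sigma)^{-m}V_1\le4\Pi\,e^{-c_0KL^2}\le X/M.$$

Every other alignment has a first index $g$ at which $o_{i_g}$ is a multiple of $K$, say $o=hK$. Call its part before time $i_g$ its *beginning*. By (9), it suffices to show, for each of the fewer than $h_0$ values of $h$, that the beginnings have total weight at most $C\kappa\Phi_h(\omega(s)+1)/M$. There are $O(M^3)$ choices of $g$. Given $g$, a beginning is a multiset of $o$ slip times, with multiplicities equal to the orders.

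*Step 3: Small offsets at the zone.* Suppose $o_{MN+1}\le Z$. Then at least $o/2$ of the slip times exceed $MN$. For each $g$, these beginnings weigh at most

$$(C\sigma)^o\sum_{j\ge o/2}\frac{(2MN)^{o-j}(2N)^j}{(o-j)!\,j!}\le\Phi_h\left(\frac{4C}{\sqrt M}\right)^o\le\Phi_he^{-K}.$$

Since $K=M^3$, the sum over $g$ is at most $\kappa\Phi_h/M$.

We may now assume $o_{MN+1}>Z$. The zone of $x$ is then consumed at times at most $MN$, and the zone of $y$ comes from the second plateau of $x$.

*Step 4: Exceptional slips.* Call a slip *ordinary* if it has order one and its time lies in

$$[1,\ MN-3K']\quad\text{or}\quad(MN+Z,\ m_0-3K'].$$

Such a slip involves only plateau runs and has weight at most $\sigma$. All other slips are *exceptional*. An exceptional slip of order one can occur at no more than $M^{10}$ times.

Each mark of $x$ or $y$ handled by a step of order zero contributes at most its fraction in $\kappa$. An exceptional slip of order $j$ involves at most $2j+2$ marks, whose fractions we absorb by enlarging $C$. A beginning whose exceptional slips have total order $f$ therefore weighs at most $\kappa\sigma^oC^f$.

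Given these slips, the ordinary ones can be placed in at most $((M+1)N)^{o-f}/(o-f)!$ ways. Together these placements weigh at most $\kappa\Phi_hz^f$, where $z=Co/((M+1)N)=O(M^{-18})$. Summing over all nonempty families of exceptional slips gives at most

$$\kappa\Phi_h\left[\exp(M^{10}z+2mz^2)-1\right]=O(\kappa\Phi_hM^{-8})$$

for each $g$. The sum over $g$ is again at most $\kappa\Phi_h/M$.

*Step 5: The main term.* If $g>1$, the beginning has a slip in the filter, which is exceptional. Thus only $g=1$ remains, with $j$ ordinary slips in the first plateau and $o-j$ in the second. Output run $MN+i$ of the zone faces input run $MN+2j+i$. By Lemma 2(3), the weight is at most $\kappa\sigma^o\varphi_s(MN+2j)$. These beginnings contribute at most

$$\kappa\sigma^o\sum_j\frac{(MN)^jN^{o-j}}{j!\,(o-j)!}\,\varphi_s(MN+2j)=\kappa\Phi_h\,\mathbb E\,\varphi_s(MN+2J),\tag{11}$$

where $J$ is binomial with parameters $o$ and $M/(M+1)$. Its variance is $\Theta(M^2)$, so Lemma 4(3) applies. ∎

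*Proof of Theorem 9.* We compare $x$ with an input that encodes a maximum clique. Choose $h$ attaining $X$. Put $o=hK$, take $J$ as in (11), and let $j_0=\lfloor\mathbb EJ\rfloor$.

Form $\hat x$ by changing only the plateau runs of $x$. Write the signs of Lemma 4(2) on runs $MN+2j_0+1,\dots,MN+2j_0+Z$, which lie in the second plateau. Give all other plateau runs length $L-1$. This preserves $\kappa$, $B_h$ and the unshifted probability (8).

For each $p\in Q$, consider the beginnings that stop before time $m_0+1$ and have $j=j_0+p$ ordinary slips in the first plateau and $o-j$ in the second. These slips avoid the written signs, so each has weight $\sigma$. The marks contribute $\kappa$. The $h$ longer filter runs that face the second plateau of $y$ contribute at least $1/2$ together. All other steps have weight one.

Since $N/K^2\to\infty$, the number of placements is at least half of $(MN)^jN^{o-j}/(j!\,(o-j)!)$. The shifted alignments of $\hat x$ therefore have probability at least

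$$\frac X4\sum_{p\in Q}\Pr(J=j_0+p)\ge\frac{c\,\omega X}{M}.$$

The last inequality is the local limit theorem, as $j_0+p$ lies within $O(1)$ standard deviations of the mean.

Now $P(y\mid x)\ge P(y\mid\hat x)$, and the dominant term (8) cancels exactly. Lemmas 4 and 12 give

$$c\,\omega-1\le\omega(s)\le\omega.$$

We compute $\omega(s)$ from $x$ in polynomial time and compare it with $v^{1/2}$. This distinguishes $\omega\ge v^{2/3}$ from $\omega\le v^{1/3}$.

For prescribed length, call the solver for every $n$ with $|y|\le n\le C|y|$. By (1), the answer with the largest $P(y\mid x)$ at $\delta=1/2$ is an unrestricted maximizer. ∎

## 6 Subexponential approximation by short blocks

A standard blocking argument limits how far Theorem 5 can be improved.

**Proposition 13.** *Given a word of length $n$, one can find in polynomial time a trace of probability at least $2^{-O(n\log\log n/\log n)}$ times the maximum.*

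*Proof.* Cut the word into $g=\lceil n/d\rceil$ blocks of length at most $d=\lceil\log_2n\rceil$. Find a most probable trace of each block by enumeration, and concatenate them. The result has probability at least the product of the block maxima. Any word has at most $(d+1)^g$ factorizations into $g$ parts of length at most $d$. Its probability is therefore at most $(d+1)^g$ times that product. ∎

## 7 Conclusion

The likelihood of the binary deletion channel is easy to evaluate and NP-hard to maximize in either argument. In both reductions the graph appears only when the probabilities of different alignments are added. The instances are specially constructed, and the results make no claim about typical words or about the outputs of trained CTC models.

The term that decides Theorem 9 is exponentially smaller than the dominant one, so that theorem concerns exact maximization only. How well can the most likely input for one trace be approximated? Both proofs also use a rational $\delta$ to obtain exact ties. Does hardness persist for every fixed irrational deletion probability?
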